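\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nm}[2]{\big\|\,#1\,\big\|_{#2}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Nw}{\mathcal{N}^{wa}}
\newcommand{\Nk}{\mathcal{N}^{kg}}

\begin{document}

\title[Global regularity for a Wave-Klein-Gordon system]{A short proof of global regularity for a Wave-Klein-Gordon coupled system}
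\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Pausader on small global solutions of a quasilinear Wave-Klein-Gordon system in 3D, with the same non-compactly supported data and the same energy and decay bounds. The argument takes place in physical space, on flat time slices, and uses no frequency decompositions, normal forms, or phase corrections. It also gives the optimal decay rate $t^{-3/2}$ for the Klein-Gordon component.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions, in $3+1$ dimensions, of the system
\begin{equation}\label{WKG}
\begin{split}
-\square u&=A^{\al\be}\pa_\al v\,\pa_\be v+Dv^2,\\
(-\square+1)v&=uB^{\al\be}\pa_\al\pa_\be v+Euv.
\end{split}
\end{equation}
Here $\square=-\pa_t^2+\Delta$, the coefficients are real constants, and $A^{\al\be}$, $B^{\al\be}$ are symmetric.

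Q.~Wang (see \cite{Wa}) and LeFloch--Ma \cite{LeMa} introduced \eqref{WKG} as a model for the Einstein-Klein-Gordon equations. They constructed global solutions for small compactly supported data, using hyperboloids. The undifferentiated factor $u$ in the second equation is a long-range perturbation, and places the system outside the earlier theory of Katayama \cite{Ka}. The asymptotics of solutions are studied further in \cite{ChLi,Ou}.

Ionescu and Pausader \cite{IP} removed the restriction on the support, and later treated the full Einstein-Klein-Gordon system \cite{IP2}. Their theorem for \eqref{WKG} uses only three Lorentz vector-fields, and allows the wave data to decay barely faster than $|x|^{-1}$. The proof combines energy estimates with space-frequency decompositions of the profiles, normal forms, and a renormalization of the phase. Another way to handle non-compact data for systems of this kind is to join hyperboloids to an exterior foliation carrying weighted energies; see \cite{LeMa2,KWY,HuSt,Zh}. We are not aware of a proof along those lines under the hypotheses of \cite{IP}.

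Our purpose is to show that the theorem of \cite{IP} follows from the standard energy identities, Sobolev inequalities, Kirchhoff's formula, and an ODE along rays.

\subsection{The main theorem}
We write $\pa=(\pa_0,\ldots,\pa_3)$, with $\pa_0=\pa_t$, and $\nabla=(\pa_1,\pa_2,\pa_3)$. Thus $\pa^\al$ is a space-time derivative and $\nabla^\be$ is a spatial one. The \emph{Lorentz fields} are
\[
\Gamma_j:=x_j\pa_t+t\pa_j,\qquad \Omega_{jk}:=x_j\pa_k-x_k\pa_j,\qquad j,k\in\{1,2,3\}.
\]
Let $\mathcal V_n$ be the set of products of at most $n$ of the fields $\Gamma_j,\Omega_{jk},\pa_0,\ldots,\pa_3$, and let
\[
N(0):=70,\qquad N(1):=30,\qquad N(2):=20,\qquad N(3):=10.
\]
As usual, $|\nabla|^{1/2}f\in L^2$ means that $f$ belongs to $\dot H^{1/2}(\R^3)\subset L^3(\R^3)$.

\begin{theorem}\label{main}
Let $B^{00}=0$ and $\delta\in(0,10^{-3}]$. There is $\overline\ep>0$, depending only on $\delta$ and the coefficients in \eqref{WKG}, with the following property. Let $u_0,\dot u_0,v_0,\dot v_0$ be real-valued, set $U_0^{wa}:=\dot u_0-i|\nabla|u_0$ and $U_0^{kg}:=\dot v_0-i\jb{\nabla}v_0$, and suppose that
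\begin{equation}\label{hyp}
\sum_{n=0}^3\Big[\sum_{|\ga|\le|\be|\le n}\|x^\ga\nabla^\be|\nabla|^{-1/2}U_0^{wa}\|_{H^{N(n)}}+\sum_{|\ga|,|\be|\le n}\|x^\ga\nabla^\be U_0^{kg}\|_{H^{N(n)}}\Big]\le\ep\le\overline\ep.
\end{equation}
Then \eqref{WKG} has a unique solution with $(u,\pa_tu,v,\pa_tv)(0)=(u_0,\dot u_0,v_0,\dot v_0)$ and
\begin{equation}\label{class}
(|\nabla|^{1/2}u,v)\in C([0,\infty):H^{70}\times H^{71})\cap C^1([0,\infty):H^{69}\times H^{70}).
\end{equation}
For all $t\ge0$, $n\le3$, and $\mathcal L\in\mathcal V_n$, this solution satisfies
\begin{gather}
\||\nabla|^{-1/2}(\pa_t-i|\nabla|)\mathcal Lu(t)\|_{H^{N(n)}}+\|(\pa_t-i\jb{\nabla})\mathcal Lv(t)\|_{H^{N(n)}}\lesssim\ep\jb{t}^{\delta},\label{thmE}\\
\sum_{|\al|\le20}\big(\|\pa^\al u(t)\|_{L^\infty}+\|\pa^\al v(t)\|_{L^\infty}\big)\lesssim\ep\jb{t}^{-1+\delta},\label{thmD}\\
\jb{t}\|\pa u(t)\|_{L^\infty}+\jb{t}^{3/2}\sum_{|\al|\le2}\|\pa^\al v(t)\|_{L^\infty}\lesssim\ep.\label{thmS}
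\end{gather}
\end{theorem}

\begin{remark}
(i) With $\delta=10^{-7}$, and without \eqref{thmS}, this is the main theorem of \cite{IP}. In that paper the rate $t^{-3/2}$ is obtained only for a part of $v$.

(ii) The method of \cite{IP} also gives a modified scattering formula for $v$, recorded there in a remark after the theorem. We neither use nor rederive that formula.
\end{remark}

\subsection{Overview of the proof}
There are three ingredients. Below, $Z$ denotes a Lorentz field.

\subsubsection{Energy estimates by H\"older's inequality}
Following \cite{IP}, we measure $u$ in $\dot H^{1/2}$. Since $\dot H^{1/2}\subset L^3$ and $L^{3/2}\subset\dot H^{-1/2}$, the two critical interactions satisfy
\[
\|Z^nu\cdot\pa^2v\|_{L^2}\lesssim\|Z^nu\|_{\dot H^{1/2}}\|\pa^2v\|_{L^6},\qquad
\|v\cdot Z^nv\|_{\dot H^{-1/2}}\lesssim\|v\|_{L^6}\|Z^nv\|_{L^2}.
\]
The linear decay rate of $v$ in $L^6$ is $t^{-1}$, which is exactly what slow growth requires. So all the frequencies of $u$ can be treated at once, without normal forms.

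\subsubsection{Decay at a fixed time}
Let $m:=(1-|x|^2/t^2)_+$. Inside the light cone a Klein-Gordon solution $\phi$ oscillates, but its \emph{amplitude}
\[
M[\phi]:=m\big(\phi^2+m(\pa_t\phi)^2\big)^{1/2}
\]
does not: $\nabla M[\phi]$ gains a factor $t^{-1}$ at the cost of one Lorentz field. Outside the cone the equation is elliptic in the radial variable, modulo Lorentz fields. The ordinary Sobolev inequality on $\R^3$ then gives almost sharp decay in $L^6$. No hyperboloids or weighted energies are needed.

\subsubsection{Sharp decay}
Along the rays $x=ty$ the Klein-Gordon equation is an ODE, with an error $t^{-2}Z^2\phi$. We need this ODE for $\phi=v$ and $\phi=Zv$, and three Lorentz fields are too few to control the error pointwise. We therefore estimate the error only on average over the rays, and recover a pointwise bound by interpolating with the bound on $\nabla M[\phi]$. Only the amplitude is tracked, so the nonlinear phase never appears.

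\subsubsection{Relation to earlier work}
The $\dot H^{1/2}$ energy is taken from \cite{IP}, and hierarchies of growth rates are used in both \cite{LeMa} and \cite{IP}. The ODE along rays is due to Klainerman \cite{Kl}. The plan of improving rough decay by this ODE and by Kirchhoff's formula is that of LeFloch--Ma \cite{LeMa}, and Lemma \ref{wave} (iii) is an estimate of the type found in \cite{Jo,LeMa}. The gain of a factor $m$ near the cone goes back to \cite{Kl2}. Ifrim--Stingo \cite{IfSt} use the equation to obtain decay from very few vector-fields on both sides of the cone, working on space-time regions. Our bound on $\nabla M[\phi]$ is an analogue of the inequality $2t|\nabla|\psi||\le|(x+2it\nabla)\psi|$ for the Schr\"odinger equation. Playing an asymptotic ODE against a slowly growing weighted norm is familiar from \cite{HaNa,IfTa}. What we add is the fixed-time Lemma \ref{amp}, the averaged ODE argument of Lemma \ref{ray}, and their combination with H\"older's inequality as above. No result of these papers is used in the proof.

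\subsection{Organization}
Section \ref{sec2} sets up the bootstrap argument, and section \ref{sec3} contains the linear estimates. We prove decay with a small loss in section \ref{sec4} and sharp decay in section \ref{sec5}. The bootstrap is closed in section \ref{sec6}. Section \ref{sec7} treats the initial data and the local theory.

\section{Norms and the main proposition}\label{sec2}

\subsection{Notation}
We write $r=|x|$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$. Implicit constants may depend on $\delta$ and on the coefficients in \eqref{WKG}. Until section \ref{sec7}, the functions $u,v,\phi$ are smooth, real-valued, and compactly supported in $x$. No constant depends on their supports.

The right-hand sides in \eqref{WKG} are denoted by $\Nw$ and $\Nk$. With
\[
Q:=B^{\al\be}\pa_\al\pa_\be+E,\qquad P:=-\square+1-uQ,
\]
the second equation reads $Pv=0$. Let $Z^J$ denote a product of $|J|$ Lorentz fields, and set
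\[
|\phi|_{k,n}:=\sum_{|\al|\le k,\,|J|\le n}|\pa^\al Z^J\phi|.
\]
The Lorentz fields commute with $\square$, and $[Z,\pa_\mu]$ is a constant linear combination of translations. Thus reordering the factors in $\pa^\al Z^J$ gives an equivalent quantity.

For $0\le n\le3$ and $0\le k\le N(n)$ we define the energies
\[
\EE_{k,n}(t):=\sum_{|\al|\le k,\,|J|\le n}\|\pa\pa^\al Z^Ju(t)\|_{\dot H^{-1/2}}+\nm{|v|_{k+1,n}(t)}{2}.
\]
Since $\dot H^{1/2}\subset L^3$ and $\dot H^{-1/2}\cap\dot H^{1/2}\subset L^2$, we have
\begin{equation}\label{uE}
\nm{|u|_{k,n}}{3}+\nm{|\pa u|_{k-1,n}}{2}\lesssim\EE_{k,n},
\end{equation}
where the second term is absent if $k=0$. The source terms in the energy estimates will be dominated by
\begin{equation}\label{FG}
\begin{split}
\FF_{k,n}&:=\sum_{\substack{a+b=k\\ j+l=n}}|v|_{a+1,j}|v|_{b+1,l},\\
\GG_{k,n}&:=\sum_{\substack{a+b=k\\ j+l=n,\ j\ge1}}|u|_{a,j}|v|_{b+2,l}+\sum_{a+b=k-1}|\pa u|_{a,0}|v|_{b+2,n}+|\pa u|\,|v|_{k+1,n},
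\end{split}
\end{equation}
where all indices are nonnegative. By the Leibniz rule,
\begin{equation}\label{NFG}
|\Nw|_{k,n}\lesssim\FF_{k,n},\qquad|\Nk|_{k,n}\lesssim\GG_{k,n+1}.
\end{equation}
Finally, we fix the growth rates
\begin{equation}\label{rates}
\delta_n:=1000^{\,n-4}\delta\quad(0\le n\le4),\qquad H(k,n):=(k+1)\delta_n.
\end{equation}
Note that $H(k,n)\le\delta_{n+1}/10$ whenever $n\le3$ and $k\le N(n)$.

\subsection{The main bootstrap proposition}
We use the hypothesis on the data in the following form, which is derived in section \ref{sec7}: if $n\le3$, $|\ga|\le n$, and $|\al|\le N(n)+n+1$, then
\begin{equation}\label{data}
\|x^\ga\pa^\al v(0)\|_2\lesssim\ep,\qquad\text{and}\qquad\|x^\ga\pa^\al u(0)\|_{\dot H^{-1/2}}\lesssim\ep\quad\text{if }|\ga|<|\al|.
\end{equation}
We place the bootstrap assumption on the source terms. They are measured on the slabs $\Sigma_t:=[t-1,t]\times\R^3$, so that time and space derivatives can be interpolated together.

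\begin{proposition}\label{boot}
Let $\ep$ be sufficiently small, and let $(u,v)$ be a solution of \eqref{WKG} on $[0,T]$, $T\ge1$, satisfying \eqref{data}. Suppose that
\begin{align}
\nm{|u|_{0,1}(t)}{\infty}&\le\ep^{1/2}\jb{t}^{-1+\delta_0},&&t\in[0,T],\label{B1}\\
\|\FF_{k,n}\|_{L^{3/2}(\Sigma_t)}+\|\GG_{k,n}\|_{L^2(\Sigma_t)}&\le\ep\,t^{-1+H(k,n)},&&t\in[1,T],\label{B2}
\end{align}
for all $n\le3$ and $k\le N(n)$. Then, in the same ranges,
\begin{align}
\nm{|u|_{0,1}(t)}{\infty}&\lesssim\ep\jb{t}^{-1+\delta_0},\label{C1}\\
\|\FF_{k,n}\|_{L^{3/2}(\Sigma_t)}+\|\GG_{k,n}\|_{L^2(\Sigma_t)}&\lesssim\ep^2t^{-1+H(k,n)}.\label{C2}
\end{align}
Moreover, the bounds \eqref{thmE}--\eqref{thmS} hold on $[0,T]$.
\end{proposition}

\section{Some lemmas}\label{sec3}

\subsection{Products and energies}
The first two lemmas are standard.

\begin{lemma}\label{moser}
Let $a+b=k$ and $1/p_0+1/q_1=1/p_1+1/q_0=1/q$, with all exponents in $[1,\infty]$. Then, for $f,g\in C_c^\infty(\Sigma_t)$ and with all norms taken over $\Sigma_t$,
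\[
\nm{|f|_{a,0}|g|_{b,0}}{L^q}\lesssim\|f\|_{L^{p_0}}\nm{|g|_{k,0}}{L^{q_1}}+\nm{|f|_{k,0}}{L^{p_1}}\|g\|_{L^{q_0}}.
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. With $\theta=a/k$ and $1/p=(1-\theta)/p_0+\theta/p_1$, the Gagliardo--Nirenberg inequality \cite{Ni} gives $\|f\|_{W^{a,p}}\lesssim\|f\|_{L^{p_0}}^{1-\theta}\|f\|_{W^{k,p_1}}^\theta$ on $\R^4$. It also holds on $\Sigma_t$, by extension across the two faces. Multiply it by the corresponding inequality for $g$, and use the inequalities of H\"older and Young.
\end{proof}

\begin{lemma}\label{energy}
There is $c_0>0$ such that, if $(u,v)$ solves \eqref{WKG} and $|u|\le c_0$ on $[0,t]\times\R^3$, then
\[
\EE_{k,n}(t)\lesssim\EE_{k,n}(0)+\int_0^t\big(\|\FF_{k,n}(s)\|_{3/2}+\|\GG_{k,n}(s)\|_2\big)\,ds.
\]
\end{lemma}

\begin{proof}
The energy inequality for $|\nabla|^{-1/2}\phi$ and the embedding $L^{3/2}\subset\dot H^{-1/2}$ give
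\begin{equation}\label{Ewa}
\|\pa\phi(t)\|_{\dot H^{-1/2}}\lesssim\|\pa\phi(0)\|_{\dot H^{-1/2}}+\int_0^t\|\square\phi\|_{3/2}\,ds.
\end{equation}
Since $B^{00}=0$, integration by parts gives
\[
\frac12\frac{d}{dt}\int\big(|\pa\phi|^2+\phi^2+uB^{ij}\pa_i\phi\,\pa_j\phi-Eu\phi^2\big)dx=\int\big(\pa_t\phi\,P\phi+O(|\pa u||\phi|_{1,0}^2)\big)dx,
\]
where $i,j$ run over $\{1,2,3\}$. Hence, if $c_0$ is small,
\begin{equation}\label{Ekg}
\nm{|\phi|_{1,0}(t)}{2}\lesssim\nm{|\phi|_{1,0}(0)}{2}+\int_0^t\nm{|P\phi|+|\pa u||\phi|_{1,0}}{2}\,ds.
\end{equation}

Let $|\al|\le k$ and $|J|\le n$. We apply \eqref{Ewa} to $\pa^\al Z^Ju$, using \eqref{NFG}, and \eqref{Ekg} to $\pa^\al Z^Jv$. The function $P\pa^\al Z^Jv=[\pa^\al Z^J,uQ]v$ is a linear combination of the products
\begin{equation}\label{comm}
\begin{gathered}
\pa^{\al'}Z^{J'}u\cdot\pa^{\al''}Z^{J''}v,\qquad\text{where}\quad|J''|<|J|\ \text{ or }\ \al'\ne0,\\
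|J'|+|J''|\le|J|,\qquad|\al'|\le|\al|,\qquad|\al'|+|\al''|\le|\al|+2.
\end{gathered}
\end{equation}
Such a product is dominated by the first sum in $\GG_{k,n}$ if $|J''|<n$, and by the second sum if $|J''|=n$.
\end{proof}

\subsection{The Klein-Gordon amplitude}
For $t\ge1$ recall that $m=(1-r^2/t^2)_+$, and define
\[
M[\phi]:=m(\phi^2+m\phi_t^2)^{1/2},\qquad\widetilde\phi:=\phi+m\phi_{tt},\qquad R[\phi]:=t^{-1}|\phi|_{1,1}+|(1-\square)\phi|.
\]
The functions $M[\phi]$ and $\widetilde\phi$ are Lipschitz in $x$, and
\begin{equation}\label{split}
m|\phi|\le M[\phi],\qquad|\phi|\le m|\phi_{tt}|+|\widetilde\phi|\le M[\phi_{tt}]+|\widetilde\phi|.
\end{equation}
The next lemma shows that this majorant of $|\phi|$ has a small gradient.

\begin{lemma}\label{amp}
At any time $t\ge1$, and for $p\in\{2,6\}$,
\[
\|\nabla M[\phi]\|_p+\|\widetilde\phi\|_p\lesssim\|R[\phi]\|_p,\qquad\|\nabla\widetilde\phi\|_p\lesssim\sum_{\mu=0}^3\|R[\pa_\mu\phi]\|_p.
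\]
\end{lemma}

\begin{proof}
{\bf Step 1: the region $r<t$.} Let $y=x/t$ and $\omega=(1,-y)$. Using $\pa_j=-y_j\pa_t+t^{-1}\Gamma_j$ twice, we get
\begin{equation}\label{inside}
\pa_\al\pa_\be\phi=\omega_\al\omega_\be\phi_{tt}+O(t^{-1}|\phi|_{1,1}),\qquad\text{and hence}\qquad|\widetilde\phi|\lesssim R[\phi].
\end{equation}
For $q:=\phi^2+m\phi_t^2$ the same substitution gives
\[
\tfrac12\pa_jq=-y_j\phi_t\,\widetilde\phi+t^{-1}\big(\phi\,\Gamma_j\phi+m\phi_t\,\Gamma_j\phi_t-y_j\phi_t^2\big).
\]
Therefore $m|\nabla q|\lesssim m(|\phi|+|\phi_t|)R[\phi]\lesssim q^{1/2}R[\phi]$. Since $M[\phi]=mq^{1/2}$ and $|\nabla m|\le2/t$, it follows that $|\nabla M[\phi]|\lesssim R[\phi]$ almost everywhere.

{\bf Step 2: the region $r>t$.} Here $M[\phi]=0$ and $\widetilde\phi=\phi$. We use instead
\[
\pa_t=-\frac tr\pa_r+\frac{x_k}{r^2}\Gamma_k,\qquad\pa_j=\frac{x_j}r\pa_r+\frac{x_k}{r^2}\Omega_{kj}.
\]
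With $\omega'=(-t/r,x/r)$ these give $\pa_\al\pa_\be\phi=\omega'_\al\omega'_\be\pa_r^2\phi+O(r^{-1}|\phi|_{1,1})$. Consequently
\[
\big|\phi-r^{-2}\pa_r\big((r^2-t^2)\pa_r\phi\big)\big|\lesssim R[\phi].
\]
Multiply by $\phi^{p-1}$ and integrate by parts. There is no boundary term, because $r^2-t^2$ vanishes on the cone. Thus
\[
\int_{r>t}\Big(\phi^p+(p-1)\Big(1-\frac{t^2}{r^2}\Big)\phi^{p-2}(\pa_r\phi)^2\Big)dx\lesssim\int_{r>t}|\phi|^{p-1}R[\phi]\,dx,
\]
and $\|\phi\|_{L^p(r>t)}\lesssim\|R[\phi]\|_p$. This proves the first inequality of the lemma. The second follows from it, since $\pa_j\widetilde\phi=\widetilde{\pa_j\phi}+(\pa_jm)\phi_{tt}$ and $t^{-1}|\phi_{tt}|\le R[\phi_t]$.
\end{proof}

\subsection{The wave equation}
Let $\phi^{lin}$ denote the free wave with the same Cauchy data as $\phi$ at $t=0$. By Kirchhoff's formula, $\phi=\phi^{lin}+\KK(-\square\phi)$, where $\KK$ is the positive operator
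\[
\KK G(t,x):=\frac1{4\pi}\int_0^t\frac1{t-s}\int_{|z-x|=t-s}G(s,z)\,d\sigma(z)\,ds.
\]
Let $\chi$ be the characteristic function of the set $\{t\ge1,\ r<t\}$.

\begin{lemma}\label{wave}
Let $t\ge1$ and $x\in\R^3$.

(i) If $\|\jb{\cdot}^{|\al|}\pa^\al\phi(0)\|_3\le1$ for $|\al|\le2$, then $|\phi^{lin}(t,x)|\lesssim t^{-1}\log(2+t)$. The logarithm can be omitted if, in addition, $\|\jb{\cdot}^{3}\pa^\al\phi(0)\|_3\le1$ for $|\al|=2$.

(ii) If $h\in L^\infty([0,t]:H^1)$, then
\[
\KK(h^2)(t,x)\lesssim\int_0^t\jb{t-s}^{-1}\|h(s)\|_{H^1}\|\nabla h(s)\|_2\,ds.
\]

(iii) We have $\KK(\chi ms^{-3})(t,x)\lesssim t^{-1}$ and $\KK(\chi s^{-3+\delta_0})(t,x)\lesssim t^{-1+\delta_0}$.
\end{lemma}

\begin{proof}
(i) Let $\mathbb B$ be the ball of center $x$ and radius $t$. The divergence theorem, applied to $(z-x)|g(z)|$, gives $\int_{\pa\mathbb B}|g|\le\int_{\mathbb B}(3t^{-1}|g|+|\nabla g|)$. By Kirchhoff's formula and H\"older's inequality,
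\[
|\phi^{lin}(t,x)|\lesssim\int_{\pa\mathbb B}\big(t^{-2}|\phi(0)|+t^{-1}|\pa\phi(0)|\big)d\sigma\lesssim\sum_{i=0}^2t^{i-3}\|\jb{z}^{-i}\|_{L^{3/2}(\mathbb B)}.
\]
The three norms on the right are $O(t^2)$, $O(t)$, and $O(\log(2+t))$. Under the additional assumption the last one is replaced by $\|\jb{z}^{-3}\|_{3/2}<\infty$.

(ii) In polar coordinates $(\rho,\theta)$ centered at $x$,
\[
h(\rho,\theta)^2\le\min\Big\{\frac2{\rho^2}\int_\rho^\infty|h\,\pa_\lambda h|(\lambda,\theta)\,\lambda^2d\lambda,\ \frac1\rho\int_\rho^\infty|\pa_\lambda h|^2(\lambda,\theta)\,\lambda^2d\lambda\Big\}.
\]
Hence $\rho^{-1}\int_{|z-x|=\rho}h^2\,d\sigma\lesssim\jb{\rho}^{-1}\|h\|_{H^1}\|\nabla h\|_2$, and we take $\rho=t-s$.

(iii) The set $\{z:|z-x|=t-s,\ |z|<s\}$ has area $\lesssim\min(s,t-s)^2\lesssim s^2(t-s)/t$. Thus $\KK(\chi s^{-3+\delta_0})\lesssim t^{-1}\int_1^ts^{-1+\delta_0}ds$, which gives the second bound. Let $\tau=t-|x|$. On the same set the triangle inequality gives $0<s-|z|\le\tau<2s$, so $m(s,z)\le2\tau/s$. Therefore $\KK(\chi ms^{-3})$ vanishes if $\tau\le0$, and otherwise it is $\lesssim t^{-1}\int_{\tau/2}^\infty\tau s^{-2}ds=2t^{-1}$.
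\end{proof}

\section{Decay estimates, I: bounds with a small loss}\label{sec4}

In sections \ref{sec4}--\ref{sec6} we assume the hypotheses of Proposition \ref{boot}.

At $t=0$, the function $\pa^\al Z^J\phi$ is a linear combination of terms $x^\ga\pa^{\al'}\phi$ with $|\ga|\le|J|$ and $|\al'|=|\al|+|\ga|$. Thus \eqref{data} gives $\EE_{k,n}(0)\lesssim\ep$. We apply Lemma \ref{energy}, cover $[0,t]$ by unit intervals, and use \eqref{B2} on each of them. The result is
\begin{equation}\label{E}
\EE_{k,n}(t)\lesssim\ep\jb{t}^{H(k,n)},\qquad t\in[0,T],\quad n\le3,\quad k\le N(n).
\end{equation}
This implies \eqref{thmE}. Indeed, if $\mathcal L\in\mathcal V_n$ contains $n'$ Lorentz fields, then it contains at most $n-n'$ translations, and $N(n)+n-n'\le N(n')$.

By \eqref{data} and the embedding $\dot H^{1/2}\subset L^3$, we have $\|x^\ga\pa^\al u(0)\|_3\lesssim\ep$ whenever $|\ga|\le n\le3$ and $|\ga|\le|\al|\le N(n)+n$. Hence Lemma \ref{wave} (i) gives, for $t\ge1$, $|J|\le j\le1$, and $|\al|\le N(j+2)$,
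\begin{equation}\label{lin}
|(\pa^\al Z^Ju)^{lin}|\lesssim\ep\,t^{-1}\log(2+t),\qquad|(\pa u)^{lin}|\lesssim\ep\,t^{-1}.
\end{equation}
Here we took $n=j+2$ for the first bound and $n=3$ for the second.

\begin{lemma}\label{rough}
For $t\in[0,T]$,
\begin{align}
\nm{|v|_{N(j+1)-3,\,j}(t)}{6}&\lesssim\ep\jb{t}^{-1+\delta_{j+2}/2},\qquad j\in\{0,1,2\},\label{Rv}\\
\nm{|u|_{N(j+2),\,j}(t)}{\infty}&\lesssim\ep\jb{t}^{-1+\delta_{j+2}/2},\qquad j\in\{0,1\}.\label{Ru}
\end{align}
\end{lemma}

\begin{proof}
Let $N=N(j+1)$ and $\kappa=\delta_{j+2}/10$, so that $H(N,j+1)\le\kappa$. For $t\ge1$, the Sobolev inequality in time, \eqref{NFG}, and \eqref{B2} give
\[
\nm{|\Nk|_{N-1,j}(t)}{2}\lesssim\nm{|\Nk|_{N,j}}{L^2(\Sigma_t)}\lesssim\ep\,t^{-1+\kappa}.
\]
Together with \eqref{E}, this shows that $\|R[\pa^\al Z^Jv]\|_2\lesssim\ep t^{-1+\kappa}$ for $|\al|\le N-1$ and $|J|\le j$.

For $t\ge1$ let $h$ be the sum of $M[\phi_{tt}]+|\widetilde\phi|$ over all $\phi=\pa^\al Z^Jv$ with $|\al|\le N-3$ and $|J|\le j$. For $t<1$ let $h=|v|_{N-3,j}$. By \eqref{split}, \eqref{E}, and Lemma \ref{amp},
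\[
|v|_{N-3,j}\le h,\qquad\|h\|_2\lesssim\ep\jb{t}^{\kappa},\qquad\|\nabla h\|_2\lesssim\ep\jb{t}^{-1+\kappa}.
\]
The Sobolev inequality $\|h\|_6\lesssim\|\nabla h\|_2$ gives \eqref{Rv}.

If $j\le1$ then $N(j+2)+1\le N-3$, so $|\Nw|_{N(j+2),j}\lesssim h^2$. By Lemma \ref{wave} (ii), for $t\ge1$,
\[
\KK(h^2)\lesssim\ep^2\int_0^t\jb{t-s}^{-1}\jb{s}^{-1+2\kappa}ds\lesssim\ep^2t^{-1+2\kappa}\log(2+t).
\]
In view of \eqref{lin}, this proves \eqref{Ru} for $t\ge1$. For $t\le1$ use \eqref{E}, \eqref{uE}, and $W^{2,3}\subset L^\infty$.
\end{proof}

The case $j=0$ of the lemma and the embedding $W^{1,6}\subset L^\infty$ give \eqref{thmD}.

\section{Decay estimates, II: sharp bounds}\label{sec5}

Let $V:=|v|_{7,2}+|v|_{8,1}$. From \eqref{uE}, \eqref{E}, and Lemma \ref{rough} we have, for $t\in[1,T]$,
\begin{equation}\label{weak}
\nm{|v|_{8,3}}{2}+\nm{|\pa u|_{5,1}}{2}\lesssim\ep t^{\delta},\qquad\|V\|_6+\nm{|u|_{6,1}}{\infty}\lesssim\ep t^{-1+\delta}.
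\end{equation}
Since $|\Nk|_{6,1}\lesssim|u|_{6,1}V$, every $\phi=\pa^\al Z^Jv$ with $|\al|\le6$ and $|J|\le1$ satisfies
\begin{equation}\label{Rphi}
R[\phi]\lesssim t^{-1+\delta}V,\qquad\|R[\phi]\|_2\lesssim\ep t^{-1+2\delta},\qquad\|R[\phi]\|_6\lesssim\ep t^{-2+2\delta}.
\end{equation}

\subsection{The amplitude along rays}

\begin{lemma}\label{ray}
On $[1,T]\times\R^3$ we have $m|v|_{6,0}\lesssim\ep t^{-3/2}$ and $m|v|_{4,1}\lesssim\ep t^{-3/2+\delta_0}$.
\end{lemma}

\begin{proof}
We treat two cases together:
\[
\phi=\pa^\al v,\quad|\al|\le6,\quad f:=0;\qquad\qquad\phi=\pa^\al Zv,\quad|\al|\le4,\quad f:=|u|_{0,1}|v|_{6,0}.
\]
In both cases \eqref{comm} gives $|P\phi|\lesssim f+|\pa u|_{5,1}V$. Set
\[
\mu(t,y):=t^{3/2}M[\phi](t,ty),\qquad\MM(t):=\sup_y\mu(t,y),\qquad\BB(t):=t^{3/2}\|mf(t)\|_\infty.
\]
It suffices to prove that
\begin{equation}\label{claim}
\MM(t)\lesssim\ep+\int_1^t\BB(s)\,ds.
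\end{equation}
Indeed, in the first case $\BB=0$, and we obtain the first bound of the lemma. That bound and \eqref{B1} then give $\BB(t)\lesssim\ep t^{-1+\delta_0}$ in the second case.

{\bf Step 1: the ODE.} Fix $y$ with $|y|<1$. We evaluate all functions at $(t,ty)$, and a dot denotes the derivative in $t$ along this ray. Note that $m=1-|y|^2$ is constant on the ray. Let $\Phi:=t^{3/2}\phi$. With $S=t\pa_t+x\cdot\nabla$, the identity
\[
-(t^2-r^2)\square=S^2+2S-\sum_j\Gamma_j^2+\sum_{j<k}\Omega_{jk}^2
\]
shows that $\ddot\Phi+m\Phi=t^{3/2}\big[m(1-\square)\phi+O(t^{-2}|\phi|_{0,2})\big]$. We substitute $(1-\square)\phi=P\phi+uQ\phi$. By \eqref{inside}, $mQ\phi=-c\phi+O(R[\phi])$, where $c:=B^{\al\be}\omega_\al\omega_\be-Em$ is bounded and depends only on $y$. Therefore
\begin{equation}\label{ODE}
\ddot\Phi+(m+cu)\Phi=t^{3/2}\big[mP\phi+O\big(t^{-2}|\phi|_{0,2}+|u|R[\phi]\big)\big].
\end{equation}

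Consider the energy $e:=m\big(\dot\Phi^2+(m+cu)\Phi^2\big)$. Since $\pa_t+y\cdot\nabla=m\pa_t+t^{-1}y_j\Gamma_j$, we have $\dot\Phi=t^{3/2}\big(m\phi_t+O(t^{-1}V)\big)$. Hence
\[
|e-\mu^2|\lesssim t^3\cdot t^{-1+\delta}V^2,\qquad m|\dot\Phi|\lesssim\mu+t^{1/2}V\lesssim t^{3/2}V.
\]
The derivative $\dot e$ equals $mc\,\dot u\,\Phi^2$ plus $2m\dot\Phi$ times the right-hand side of \eqref{ODE}. Using $f+R[\phi]\lesssim t^{-1+\delta}V$, we find
\[
|\dot e|\lesssim\MM\BB+t^3g,\qquad g:=t^{-2+2\delta}|v|_{8,3}^2+|\pa u|_{5,1}V^2.
\]
By \eqref{weak} and the inequality $\|V^2\|_2\le\|V\|_2^{1/2}\|V\|_6^{3/2}$, the errors are small in $L^1$:
\begin{equation}\label{err}
\|t^{-1+\delta}V^2\|_1\lesssim\ep^2t^{-1+3\delta},\qquad\|g\|_1\lesssim\ep^2t^{-3/2+3\delta}.
\end{equation}

{\bf Step 2: from average to pointwise bounds.} Let $1\le t_1\le t_2\le\min(2t_1,T)$. We integrate $\dot e$ from $t_1$ to $t_2$, and use \eqref{err} together with $t^3dy=dx$. This gives $\mu(t_2,y)^2\le L^2+\theta(y)$ for all $y\in\R^3$, where $\theta\ge0$ and
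\[
L:=\Big(\MM(t_1)^2+C\int_{t_1}^{t_2}\MM\BB\,ds\Big)^{1/2},\qquad\|\theta\|_1\lesssim\ep^2t_1^{-1/3}.
\]
The function $w:=(\mu(t_2,\cdot)-L)_+$ satisfies $w^2\le\theta$, so $\|w\|_2\lesssim\ep t_1^{-1/6}$. On the other hand, Lemma \ref{amp} and \eqref{Rphi} give
\[
\|\nabla_yw\|_6\le t_2^2\,\|\nabla M[\phi](t_2)\|_6\lesssim\ep t_1^{2\delta}.
\]
By the Gagliardo--Nirenberg inequality, $\|w\|_\infty\lesssim\|w\|_2^{1/4}\|\nabla w\|_6^{3/4}\lesssim\ep t_1^{-1/30}$. Thus
\[
\MM(t_2)\le\Big(\MM(t_1)^2+C\int_{t_1}^{t_2}\MM\BB\,ds\Big)^{1/2}+C\ep t_1^{-1/30}.
\]
We iterate this over the times $1,2,4,\ldots,t$, using $\sqrt{(p+q)^2+d}\le\sqrt{p^2+d}+q$ for $p,q,d\ge0$. Since $\MM(1)\lesssim\ep$ by \eqref{E}, we obtain
\[
\sup_{[1,t]}\MM\lesssim\ep+\Big(\sup_{[1,t]}\MM\cdot\int_1^t\BB\,ds\Big)^{1/2},
\]
and \eqref{claim} follows.
\end{proof}

\subsection{Improved decay of the solution}

\begin{lemma}\label{sharp}
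The bound \eqref{thmS} holds on $[0,T]$, and
\begin{align}
\|\pa u(t)\|_\infty+\nm{|v|_{2,0}(t)}{6}&\lesssim\ep\jb{t}^{-1},\label{S0}\\
\nm{|u|_{0,1}(t)}{\infty}+\nm{|v|_{2,1}(t)}{6}&\lesssim\ep\jb{t}^{-1+\delta_0}.\label{S1}
\end{align}
In particular, \eqref{C1} holds.
\end{lemma}

\begin{proof}
For $t\le1$ the bounds follow from \eqref{E}. For $t\ge1$ let $\eta$ be the sum of $|\widetilde\phi|$ over all $\phi=\pa^\al Z^Jv$ with $|\al|\le4$ and $|J|\le1$. For $t<1$ let $\eta=|v|_{4,1}$. By Lemma \ref{amp} and \eqref{Rphi},
\[
\|\eta\|_{H^1}\lesssim\ep\jb{t}^{-1+2\delta},\qquad\|\eta\|_6+\|\eta\|_\infty\lesssim\|\eta\|_{W^{1,6}}\lesssim\ep\jb{t}^{-2+2\delta}.
\]
By \eqref{split}, $|v|_{k,n}\le m|v|_{k+2,n}+\eta$ for $t\ge1$, $k\le4$, and $n\le1$. We use this twice for $|v|_{2,0}$ and once for $|v|_{2,1}$. Lemma \ref{ray} then gives
\begin{equation}\label{point}
|v|_{2,0}\lesssim\ep\chi m\,t^{-3/2}+\eta,\qquad|v|_{2,1}\lesssim\ep\chi t^{-3/2+\delta_0}+\eta.
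\end{equation}
All the claims about $v$ follow, because $\|\chi(t)\|_6\lesssim t^{1/2}$.

For the wave component, \eqref{point} gives
\begin{align*}
|\pa\Nw|&\lesssim|v|_{2,0}^2\lesssim\ep^2\chi m\,t^{-3}+\eta^2,\\
|\Nw|_{0,1}&\lesssim\jb{t}^{\delta_0}|v|_{2,0}^2+\jb{t}^{-\delta_0}|v|_{2,1}^2\lesssim\ep^2\chi t^{-3+\delta_0}+\jb{t}^{\delta_0}\eta^2.
\end{align*}
By Lemma \ref{wave} (ii), $\KK(\jb{s}^{\delta_0}\eta^2)\lesssim\ep^2\int_0^t\jb{t-s}^{-1}\jb{s}^{-2+5\delta}ds\lesssim\ep^2t^{-1}$. The claims about $u$ now follow from Lemma \ref{wave} (iii) and \eqref{lin}.
\end{proof}

\section{Bounds on the nonlinearities}\label{sec6}

To complete the proof of Proposition \ref{boot} we have to prove \eqref{C2}. Fix $n\le3$, $k\le N(n)$, and $t\in[1,T]$. In this section $\|\cdot\|_p$ is the norm in $L^p(\Sigma_t)$, and $\EE_{k',n'}$ stands for the supremum of that energy over $[t-1,t]$.

We will bound each term in \eqref{FG} by products $d\cdot\EE_{k',n'}$ of one of two kinds:
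\begin{itemize}
\item[(a)] \emph{top order:} $(k',n')=(k,n)$ and $d\lesssim\ep t^{-1}$;
\item[(b)] \emph{lower order:} $d\lesssim\ep t^{-1+\delta_n/2}$, and either $n'=n$, $k'<k$, or $n'<n$, $k'\le k+1$.
\end{itemize}
In case (b) we have $k'\le N(n')$ and $H(k',n')+\delta_n/2\le H(k,n)$, by \eqref{rates}. So in both cases \eqref{E} gives $d\cdot\EE_{k',n'}\lesssim\ep^2t^{-1+H(k,n)}$, as required.

The last term of $\GG_{k,n}$ is of kind (a), by \eqref{S0}. It remains to estimate
\begin{align*}
I_1&:=\nm{|v|_{a+1,j}|v|_{b+1,l}}{3/2},&&a+b=k,\quad j+l=n,\quad j\le l,\\
I_2&:=\nm{|u|_{a,j}|v|_{b+2,l}}{2},&&a+b=k,\quad j+l=n,\quad j\ge1,\\
I_3&:=\nm{|\pa u|_{a,0}|v|_{b+2,n}}{2},&&a+b=k-1,\quad(j,l):=(0,n).
\end{align*}

{\bf Case 1: $j,l\le1$.} By Lemma \ref{moser} and \eqref{uE},
\begin{align*}
I_1&\lesssim\nm{|v|_{1,j}}{6}\,\EE_{k,l}+\nm{|v|_{1,l}}{6}\,\EE_{k,j},\\
I_2&\lesssim\nm{|u|_{0,1}}{\infty}\,\EE_{k+1,n-1}+\nm{|v|_{2,n-1}}{6}\,\EE_{k,1},\\
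I_3&\lesssim\|\pa u\|_\infty\,\EE_{k,n}+\nm{|v|_{2,n}}{6}\,\EE_{k,0}.
\end{align*}
In each of these six products, the numbers of Lorentz fields in the two factors add up to $n$. If the first factor has none, the product is of kind (a), by \eqref{S0}. If it has one, then $n\ge1$ and $\delta_0\le\delta_n/2$, so the product is of kind (b), by \eqref{S1}.

{\bf Case 2: $\max(j,l)\ge2$.} Here H\"older's inequality is enough:
\begin{align*}
I_1&\lesssim\nm{|v|_{a+1,j}}{6}\,\EE_{b,l},&
I_2&\lesssim\nm{|v|_{b+2,l}}{6}\,\EE_{a,j}\quad\text{if }j\ge2,\\
I_3&\lesssim\nm{|\pa u|_{a,0}}{\infty}\,\EE_{b+1,n},&
I_2&\lesssim\nm{|u|_{a,1}}{\infty}\,\EE_{b+1,n-1}\quad\text{if }j=1.
\end{align*}
If the energy is $\EE_{k,n}$, then the first factor is the norm of $|v|_{1,0}$, $|v|_{2,0}$, or $\pa u$. The product is then of kind (a), by \eqref{S0}. Otherwise the energy is of lower order. The first factor contains $i:=\min(j,l)\le n-2$ Lorentz fields, and
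\[
k\le N(i+2),\qquad k+2\le N(i+1)-3,\qquad\delta_{i+2}\le\delta_n.
\]
So Lemma \ref{rough} applies to it, and the product is of kind (b). This proves \eqref{C2}, and with it Proposition \ref{boot}.\qed

\section{Proof of the main theorem}\label{sec7}

We use the classical local theory of quasilinear symmetric hyperbolic systems \cite[Chapter 2]{Ma}, applied to $(u,v,\pa u,\pa v)$, in the following form. If $c_0$ is small enough, then $C_c^\infty$ data with $|u_0|<c_0$ give a smooth local solution of \eqref{WKG}, compactly supported in $x$. It can be continued as long as $|u|\le c_0$ and the derivatives of $(u,v)$ of order at most two stay bounded.

\medskip
{\bf Step 1: approximation of the data.} We claim that, for $n\le3$, $|\ga|\le n$, and $|\be|\le N(n)+n$,
\begin{equation}\label{data0}
\begin{split}
\|x^\ga\nabla^\be v_0\|_{H^1}+\|x^\ga\nabla^\be\dot v_0\|_2&\lesssim\ep,\\
\|x^\ga\nabla^\be u_0\|_{\dot H^{1/2}}+\|x^\ga\nabla^\be\dot u_0\|_{\dot H^{-1/2}}&\lesssim\ep\qquad\text{if }|\ga|\le|\be|.
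\end{split}
\end{equation}
Indeed, let $g$ be $|\nabla|^{1/2}u_0$ or $|\nabla|^{-1/2}\dot u_0$. Take real and imaginary parts in \eqref{hyp}. Plancherel's theorem and induction on $|\ga'|$ give $\||\xi|^i\pa_\xi^{\ga'}\widehat g\|_2\lesssim\ep$ for $|\ga'|\le n$ and $|\ga'|\le i\le N(n)+n$. The second line of \eqref{data0} follows, since
\[
|\xi|^{\pm1/2}\big|\pa_\xi^\ga\big(\xi^\be|\xi|^{\mp1/2}\widehat g\big)\big|\lesssim\sum_{\ga'\le\ga}|\xi|^{|\be|-|\ga|+|\ga'|}|\pa_\xi^{\ga'}\widehat g|\qquad(\xi\ne0),
\]
and a point is removable for Sobolev functions on $\R^3$. The first line follows in the same way, using the smooth symbol $\jb{\xi}^{-1}$.

Now multiply the data by a cutoff $\psi(x/\nu)$ and mollify at scale $1/\nu$. This gives $C_c^\infty$ data which converge to the given data as $\nu\to\infty$, in the sense of distributions. They satisfy \eqref{data0} uniformly in $\nu\ge1$. For the cutoff, use the Leibniz rule and distribute the powers of $x$ so that the cutoff receives no more powers than derivatives. For the wave data the same can be arranged for the other factor. Then note that multiplication by $\psi'(x/\nu)$, for any fixed $\psi'\in C_c^\infty$, is uniformly bounded on $L^2$ and $\dot H^1$, hence on $\dot H^{\pm1/2}$. For the mollifier $\zeta$, use $x_i(\zeta*g)=(x_i\zeta)*g+\zeta*(x_ig)$.

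\medskip
{\bf Step 2: the bounds at time $t=0$.} Let $(u,v)$ be the local solution with one of these approximate data. We prove \eqref{data} by induction on the number $\al_0$ of time derivatives. For $\al_0\le1$ it follows from \eqref{data0}, after commuting one spatial derivative with $x^\ga$ if $\al_0=0$.

For $\al_0\ge2$ write $\pa^\al=\pa^{\al'}\pa_t^2$, and substitute $\pa_t^2u=\Delta u+\Nw$ and $\pa_t^2v=\Delta v-v+\Nk$. The induction hypothesis covers the linear terms. Since $B^{00}=0$, each factor in $\pa^{\al'}\Nw$ and $\pa^{\al'}\Nk$ has fewer than $\al_0$ time derivatives. Also, $|\al'|\le N(n)+n-1$. We put the weight $x^\ga$ on a factor involving $v$, and obtain
\[
\|x^\ga\pa^{\al'}\Nw(0)\|_{3/2}+\|x^\ga\pa^{\al'}\Nk(0)\|_2\lesssim\ep^2.
\]
Here the terms of $\pa^{\al'}\Nw$ are estimated in $L^2\times L^6$, the term $u\,\pa^{\al'}Qv$ in $L^\infty\times L^2$, and the other terms of $\pa^{\al'}\Nk$ in $L^3\times L^6$. This proves \eqref{data}.

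\medskip
{\bf Step 3: the continuity argument.} Let $\EE:=\sum_{n\le3}\EE_{N(n),n}$. By \eqref{uE} and the embeddings $H^1\subset L^6$ and $W^{2,3}\subset L^\infty$, at each fixed time we have
\begin{equation}\label{crude}
\nm{|u|_{2,1}+|v|_{2,0}}{\infty}\lesssim\EE,\qquad\|\FF_{k,n}\|_{3/2}+\|\GG_{k,n}\|_2\lesssim\EE^2.
\end{equation}
Indeed, in $\FF_{k,n}$ we put the factor with fewer translations in $L^6$. In $\GG_{k,n}$ we estimate the terms $|\pa u||v|_{k+1,n}$ in $L^\infty\times L^2$ and all the others in $L^3\times L^6$.

By Lemma \ref{energy}, $\EE(t)\lesssim\ep+\int_0^t\EE^2\,ds$ as long as $\EE$ is small. So the solution exists on $[0,1]$ with $\EE\lesssim\ep$, and \eqref{B1}--\eqref{B2} hold with $T=1$. For small $\ep$, Proposition \ref{boot} improves these two inequalities by a factor $1/2$ on any interval $[0,T]$ where they hold. By \eqref{E} and \eqref{crude}, the solution then extends beyond $T$. Hence it is global and satisfies \eqref{thmE}--\eqref{thmS} and \eqref{E}, uniformly in $\nu$.

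\medskip
{\bf Step 4: passage to the limit.} By \eqref{E}, the approximate solutions are bounded in $C^{60}([0,T]\times\R^3)$ for every $T$. A subsequence converges in $C^{59}_{loc}$ to a solution $(u,v)$ with the given data. The bounds \eqref{thmE}--\eqref{thmS} persist by weak lower semicontinuity.

For $|\be|\le70$, \eqref{crude} shows that $\square\nabla^\be u\in L^\infty_{loc}([0,\infty):\dot H^{-1/2})$ and $P\nabla^\be v\in L^\infty_{loc}([0,\infty):L^2)$. Duhamel's formula then gives $\pa\nabla^\be u\in C([0,\infty):\dot H^{-1/2})$. The coefficients of $P$ are Lipschitz, so \eqref{Ekg} and Friedrichs' commutator lemma show that the spatial mollifications of $(\nabla^\be v,\pa_t\nabla^\be v)$ converge in $C([0,T]:H^1\times L^2)$. This proves \eqref{class}.

\medskip
{\bf Step 5: uniqueness.} Let $(u',v')$ be another solution in the class \eqref{class} with the same data, and let $X:=\|u-u'\|_3+\nm{|v-v'|_{1,0}}{2}$. We have $P(v-v')=(u-u')Qv'$. On any interval $[0,T]$, H\"older's inequality therefore gives
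\[
\|\square(u-u')\|_{3/2}+\|P(v-v')\|_2\le C_TX.
\]
By \eqref{Ewa} and \eqref{Ekg}, $X(t)\le C_T'\int_0^tX\,ds$, so $X=0$. This completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{ChLi} X. Chen and H. Lindblad, Asymptotics and scattering for wave-Klein-Gordon systems, arXiv:2301.07083.

\bibitem{HaNa} N. Hayashi and P. I. Naumkin, Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations, Amer. J. Math. 120 (1998), 369--389.

\bibitem{HuSt} C. Huneau and A. Stingo, Global well-posedness for a system of quasilinear wave equations on a product space, Anal. PDE 17 (2024), 2033--2075.

\bibitem{IfSt} M. Ifrim and A. Stingo, Almost global well-posedness for quasilinear strongly coupled wave-Klein-Gordon systems in two space dimensions, arXiv:1910.12673.

\bibitem{IfTa} M. Ifrim and D. Tataru, Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension, Nonlinearity 28 (2015), 2661--2675.

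\bibitem{IP} A. D. Ionescu and B. Pausader, On the global regularity for a Wave-Klein-Gordon coupled system, Acta Math. Sin. (Engl. Ser.) 35 (2019), 933--986; arXiv:1703.02846.

\bibitem{IP2} A. D. Ionescu and B. Pausader, The Einstein-Klein-Gordon coupled system: global stability of the Minkowski solution, Annals of Mathematics Studies 213, Princeton University Press, 2022.

\bibitem{Jo} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979), 235--268.

\bibitem{Ka} S. Katayama, Global existence for coupled systems of nonlinear wave and Klein-Gordon equations in three space dimensions, Math. Z. 270 (2012), 487--513.

\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985), 631--641.

\bibitem{Kl2} S. Klainerman, Remark on the asymptotic behavior of the Klein-Gordon equation in $\R^{n+1}$, Comm. Pure Appl. Math. 46 (1993), 137--144.

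\bibitem{KWY} S. Klainerman, Q. Wang, and S. Yang, Global solution for massive Maxwell-Klein-Gordon equations, Comm. Pure Appl. Math. 73 (2020), 63--109.

\bibitem{LeMa} P. G. LeFloch and Y. Ma, The global nonlinear stability of Minkowski space for self-gravitating massive fields. The wave-Klein-Gordon model, Comm. Math. Phys. 346 (2016), 603--665.

\bibitem{LeMa2} P. G. LeFloch and Y. Ma, The Euclidian-hyperboloidal foliation method and the nonlinear stability of Minkowski spacetime, arXiv:1712.10048.

\bibitem{Ma} A. Majda, Compressible fluid flow and systems of conservation laws in several space variables, Applied Mathematical Sciences 53, Springer, 1984.

\bibitem{Ni} L. Nirenberg, On elliptic partial differential equations, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Ou} Z. Ouyang, Modified wave operators for the Wave-Klein-Gordon system, arXiv:2010.04882.

\bibitem{Wa} Q. Wang, An intrinsic hyperboloid approach for Einstein Klein-Gordon equations, J. Differential Geom. 115 (2020), 27--109.

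\bibitem{Zh} Q. Zhang, Stability of a coupled wave-Klein-Gordon system with non-compactly supported initial data, arXiv:2303.06899.

\end{thebibliography}

\end{document}
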